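\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\spnewtheorem{mylemma}[theorem]{Lemma}{\bf}{\it}
\spnewtheorem{mycor}[theorem]{Corollary}{\bf}{\it}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}

\title{Near-Optimal Coalitional Manipulation of Copeland and Maximin Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how well one can approximate the smallest number $\opt$ of voters who, by joining an election with $m$ candidates, can make a preferred candidate win. For Maximin, the best achievable ratio was known to lie between $3/2$ and $5/3$. For Copeland, we know of no earlier guarantee.

For the standard Copeland rule, we compute a successful coalition of size $\opt+O(\log m)$ in polynomial time, by turning the dual solution of a minimum cost flow problem into votes. The same holds whenever a pairwise tie is worth at least half a point. If it is worth less, then no asymptotic approximation scheme exists unless $\mathrm{P}=\mathrm{NP}$. For Maximin, we use color-coding to compute a coalition of size $\lceil(1+\varepsilon)\opt\rceil$ in $2^{O(1/\varepsilon)}$ times polynomial time. This closes the gap at $3/2$. We also show that the additive guarantee for Copeland has no analogue for Maximin.
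\end{abstract}

\section{Introduction}\label{sec:intro}

A group of voters who know the remaining votes of an election may coordinate their own votes so that a preferred candidate wins. This is called {\it coalitional manipulation}. The size of the smallest group that can do so tells an organizer how many supporters must be recruited, and it tells everybody else how safe the outcome is.

The computational study of manipulation goes back to Bartholdi, Tovey, and Trick~\cite{BTT89}. For many voting systems the problem is NP-hard already for two manipulators, which led Zuckerman, Procaccia, and Rosenschein~\cite{ZPR09} to ask how well the minimum coalition size $\opt$ can be approximated. For Borda they gave an algorithm using at most $\opt+1$ manipulators, and later hardness results~\cite{BNW11,DKNW11} show that this error cannot be avoided in general. Approximation algorithms for other scoring rules are due to Xia, Conitzer, and Procaccia~\cite{XCP10} and, with a different objective, to Keller, Hassidim, and Hazon~\cite{KHH17}.

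Less is known about the two most common rules based on pairwise comparisons. For {\it Maximin}, the ratio $2$ of~\cite{ZPR09} was improved to $5/3$ by Zuckerman, Lev, and Rosenschein~\cite{ZLR11} in 2011. They also noted that no ratio below $3/2$ is possible, since the case of two manipulators is NP-hard~\cite{XZPCR09}. To our knowledge, this gap has remained open. For {\it Copeland}$^\alpha$, where a pairwise tie is worth $\alpha$ points, Faliszewski, Hemaspaandra, and Schnoor~\cite{FHS08,FHS10} proved NP-hardness for all rational $\alpha\neq 1/2$. We are not aware of an approximation guarantee for any value of $\alpha$. Table~\ref{tab:results} compares these results with ours.

\begin{table}[t]
\begin{center}
\begin{tabular}{@{}l@{\quad}l@{\quad}l@{\quad}l@{}}
\toprule
Rule & Coalition size & Result & Reference\\
\midrule
Copeland$^\alpha$, $\alpha\ne\frac12$ & $\opt$ & NP-hard & \cite{FHS08,FHS10}\\
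Copeland$^\alpha$, $\alpha\ge\frac12$ & $\opt+4\lceil\log_2 m\rceil+6$ & {\bf P} & Thm.~\ref{thm:copeland}\\
Copeland$^\alpha$, $\alpha<\frac12$ & $(1+\varepsilon_0)\opt+m^c$ & {\bf NP-hard} & Thm.~\ref{thm:ties}\\
\midrule
Maximin & $\frac53\opt$ & P & \cite{ZLR11}\\
Maximin & $(\frac32-\delta)\opt$ & NP-hard & \cite{XZPCR09,ZLR11}\\
Maximin & $\opt+\lceil\opt/k\rceil$ & {\bf FPT ($k$)} & Thm.~\ref{thm:maximin}\\
Maximin & $\frac32\opt$ & {\bf P} & Cor.~\ref{cor:ratio}\\
Maximin & $\opt+\opt^{1-\delta}+m^c$ & {\bf NP-hard} & Thm.~\ref{thm:additive}\\
\bottomrule
\end{tabular}
\end{center}
\caption{The complexity of finding a successful coalition of at most the given size, with new results in bold. The number of candidates is $m$. The constants $c$ and $\delta>0$ are arbitrary, while $\varepsilon_0>0$ is a specific absolute constant.}
\label{tab:results}
\end{table}

Our starting point is the analysis of {\sc Swap Bribery} by Dorn and Schlotter~\cite{DS12}. To solve the unit-cost case for $k$-approval, they fix the final score of the preferred candidate and send the points through a minimum cost flow network whose capacities keep the other candidates from exceeding that score. They also use color-coding~\cite{AYZ95} to locate the few candidates that matter for a solution. We carry the first idea over to Copeland and the second to Maximin.

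For $k$-approval, a flow translates directly into modified votes. For Copeland, a flow only says who should win each pairwise comparison, and a small number of linear orders need not be able to produce these results. Indeed, flows have been applied to Copeland in~\cite{FHHR09} for {\it irrational} voters, whose preferences may contain cycles. Our main contribution is a way to return to linear orders. We give the network artificial costs, chosen so that the dual solution describes votes settling all comparisons outside a bipartite graph. The remaining comparisons are then replaced by others that yield the same scores and require only $O(\log m)$ further votes. We show that the condition $\alpha\ge1/2$ is necessary for such a result.

For Maximin, a successful manipulation corresponds to cycles of large weight in a digraph. Related digraphs occur in~\cite{XZPCR09,ZLR11}. We observe that a few extra manipulators make every long cycle heavy enough, whereas short cycles can be optimized by color-coding.

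Section~\ref{sec:prelim} fixes notation and lists the known results that we use. Section~\ref{sec:copeland} treats Copeland for each value of $\alpha$, and Section~\ref{sec:maximin} treats Maximin. Each begins with an algorithm and ends with a lower bound. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

{\bf Elections.} An election consists of a set $C$ of $m\ge2$ candidates and a multiset $V$ of votes, each a linear order over $C$. The {\it margin} $D_V(a,b)$ is the number of votes ranking $a$ above $b$ minus the number ranking $b$ above $a$. All margins have the parity of $|V|$. If $L$ is an order of $C\setminus\{a,b\}$, then the votes $a\succ b\succ L$ and $\mathrm{reverse}(L)\succ a\succ b$ have margin $2$ on $(a,b)$ and cancel on all other pairs. Hence every skew-symmetric matrix with even entries is the margin matrix of an election, which can be built in time polynomial in $m$ and the largest entry~\cite{McG53}.

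A candidate $a$ {\it beats} $b$ if $D_V(a,b)>0$, and {\it ties} with $b$ if $D_V(a,b)=0$. For a fixed rational $\alpha\in[0,1]$, the {\it Copeland$^\alpha$ score} of $a$ is the number of candidates that $a$ beats plus $\alpha$ times the number with which $a$ ties. The standard Copeland rule has $\alpha=1/2$. The {\it Maximin score} of $a$ is $\min_{b\ne a}D_V(a,b)$. In both cases, the candidates of highest score are the winners.

We write $\lambda=\lceil\log_2m\rceil$, and we let $[P]$ be $1$ if the statement $P$ holds and $0$ otherwise.

\vspace{4pt}
\noindent{\bf Manipulation.} We consider the following optimization problem.
\begin{quote}
{\sc Minimum Manipulation}\\
{\bf Given:} An election $(C,V)$ and a preferred candidate $p\in C$.\\
{\bf Task:} Find a smallest multiset of votes whose addition to $V$ makes $p$ a winner.
\end{quote}
Any multiset of votes whose addition makes $p$ a winner is a {\it solution}, and $\opt$ is the minimum size of a solution. We write $D=D_V$ and call the members of $R=C\setminus\{p\}$ {\it rivals}. Moving $p$ to the top of a vote neither lowers the score of $p$ nor raises that of a rival, so we assume that all added votes rank $p$ first. After $|V|+1$ such votes $p$ beats every rival, so $\opt\le|V|+1$.

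In the {\it unique winner case}, $p$ has to be the only winner. We also cover this case for Maximin and for the standard Copeland rule.

\vspace{4pt}
\noindent{\bf Known results.} Besides the integrality and polynomial-time solvability of minimum cost flows, we use the following facts. Cycles are always directed and simple.
\begin{itemize}
\item[(F1)] For a set of size $m$, one can compute in $2^{O(k)}m^{O(1)}$ time a family of colorings with $k$ colors such that each subset of size at most $k$ is colored injectively by one of them~\cite{AYZ95}.
\item[(F2)] In a digraph with $m$ vertices, one can find a cycle with at least $k$ vertices, or decide that there is none, in $2^{O(k)}m^{O(1)}$ time~\cite{FLPS16}.
\item[(F3)] For some constant $\gamma\in(0,1)$, it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring of the vertices leaves at least a $\gamma$-fraction of the edges monochromatic~\cite{Pet94}.
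\end{itemize}

\section{Copeland: approximability depending on the value of a tie}\label{sec:copeland}

We begin with the case $\alpha\ge1/2$, for which we need two lemmas. The first says that the degrees of any subgraph of a bipartite graph can be reproduced by few votes that affect no pair within a side.

The procedure in its proof borrows from push--relabel algorithms~\cite{GT88}, rotor-routing~\cite{HLMPPW08}, and the promotion of rejected proposers in stable matching~\cite{Kir11}. The pairs of votes extend a construction of Erd\H{o}s and Moser~\cite{EM64}.

\begin{mylemma}\label{lem:bipartite}
Let $R$ be partitioned into $A$ and $B$, and let $F\subseteq H\subseteq A\times B$. In polynomial time, we can compute a set $Q\subseteq A\times B$ and $4\lambda+2$ votes over $R$ such that
\begin{itemize}
\item[(1)] every rival has the same degree in $Q\cap H$ as in $F$, and
\item[(2)] the votes have margin $2\cdot[(a,b)\in Q]$ on each $(a,b)\in A\times B$, and margin $0$ on all pairs within $A$ and within $B$.
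\end{itemize}
\end{mylemma}

\begin{proof}
If $A$ or $B$ is empty, we take pairs of opposite votes. Otherwise, let $A=\{a_1,\dots,a_{|A|}\}$ and $B=\{b_1,\dots,b_{|B|}\}$.

{\bf Computing $Q$.} Each rival $x$ keeps a counter $h(x,y)$, initially $0$, for every $y$ on the other side. A {\it step} of $x$ increases one of its counters by $1$. Successive steps of $x$ run through the other side cyclically, in the order of the indices. Let the {\it level} $\ell(x)$ be the number of rounds that $x$ has completed, and let $t(x)$ be the number of steps it has made in its current round. Then
\begin{equation}\label{eq:counters}
h(a_i,b_j)=\ell(a_i)+[j\le t(a_i)],\qquad h(b_j,a_i)=\ell(b_j)+[i\le t(b_j)].
\end{equation}
At any time, we set
$$Q=\{(a,b)\in A\times B\mid h(a,b)>h(b,a)\},\qquad e(x)=\deg_{Q\cap H}(x)-\deg_F(x).$$
We call $a\in A$ {\it active} if $e(a)<0$, and $b\in B$ active if $e(b)>0$. As long as some rival is active, we let one such rival make a step.

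A step of $a\in A$ adds at most one pair to $Q$ and removes none. A step of $b\in B$ removes at most one pair and adds none. In both cases, the pair contains the rival making the step. Therefore $e(a)\le0$ always holds for $a\in A$, and $e(b)\ge0$ holds for each $b\in B$ that has already made a step. When the procedure stops, $e$ vanishes on $A$ and is non-positive on $B$. As $e$ has the same sum over $A$ as over $B$, this gives~(1).

{\bf Number of steps.} Suppose that at some moment no rival has level $g\ge0$, and let $Z$ be the set of rivals of level greater than $g$. If $x\in Z$ and $y\notin Z$ lie on different sides, then $h(x,y)\ge g+1>h(y,x)$. Thus $Q$ contains $(A\cap Z)\times(B\setminus Z)$ and is disjoint from $(A\setminus Z)\times(B\cap Z)$. It follows that among all $S\subseteq H$, the set $S=Q\cap H$ maximizes
$$\sum_{a\in A\cap Z}\deg_S(a)-\sum_{b\in B\cap Z}\deg_S(b).$$
Comparing with $S=F$ gives $\sum_{a\in A\cap Z}e(a)\ge\sum_{b\in B\cap Z}e(b)$. Every member of $Z$ has made a step, so the terms on the left are non-positive and those on the right are non-negative. Hence all of them vanish, and no member of $Z$ is active.

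Consequently, all levels below that of an active rival are occupied, so its level is less than $m$. Each rival thus makes at most $m^2$ steps.

{\bf Staircases.} Call a set $S\subseteq A\times B$ a {\it staircase} if
$$S=\{(a,b)\mid f(a)=f(b),\ y(a)>y(b)\}$$
for some labeling $f$ of the rivals and some $y\colon R\to\mathbb Z$. We realize $S$ by two votes. Both keep each class of equally labeled rivals together, and they list the classes in opposite orders. Within a class, the first vote sorts by decreasing $y$, placing $B$ before $A$ among equal values. The second vote lists the members of $A$ in the reverse of their order in the first vote, followed by the members of $B$, also reversed.

These votes have margin $2$ on the pairs of $S$ and cancel on all other pairs of rivals. Reversing both votes gives margin $-2$ on $S$ instead.

Next, let $z\colon R\to\{0,\dots,m-1\}$. The set
\begin{equation}\label{eq:dominance}
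\{(a,b)\mid f(a)=f(b),\ y(a)>y(b),\ z(a)>z(b)\}
\end{equation}
is a disjoint union of $\lambda$ staircases, one for each position of the most significant bit in which $z(a)$ and $z(b)$ differ. To obtain the staircase for a position, we append the higher bits of $z$ to the label $f$. Each $a\in A$ with bit $0$ at this position, and each $b\in B$ with bit $1$, gets a label of its own.

{\bf Realizing $Q$.} By~\eqref{eq:counters}, the indicator function of the final set $Q$ equals $\mathbf 1_{Q_1}-\mathbf 1_{Q_2}+\mathbf 1_{Q_3}$, where
\begin{align*}
Q_1&=\{(a_i,b_j)\mid \ell(a_i)>\ell(b_j)\},\\
Q_2&=\{(a_i,b_j)\mid \ell(a_i)=\ell(b_j)+1,\ j>t(a_i),\ i\le t(b_j)\},\\
Q_3&=\{(a_i,b_j)\mid \ell(a_i)=\ell(b_j),\ j\le t(a_i),\ i>t(b_j)\}.
\end{align*}
The set $Q_1$ is a staircase. The other two have the form~\eqref{eq:dominance}, with the following triples $(f,y,z)$:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
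 & at $a_i$ & at $b_j$\\
\midrule
$Q_2$ & $(\ell(a_i),\,-t(a_i),\,|A|+1-i)$ & $(\ell(b_j)+1,\,-j,\,|A|-t(b_j))$\\
$Q_3$ & $(\ell(a_i),\,t(a_i)+1,\,i)$ & $(\ell(b_j),\,j,\,t(b_j))$
\end{tabular}
\end{center}
So $\mathbf 1_Q$ is a signed sum of $2\lambda+1$ staircases, and taking two votes for each of them proves~(2).
\qed
\end{proof}

The second lemma turns a flow of points into votes. A {\it contest} is a triple $(u,v,\theta)$ of two distinct rivals and an odd integer, and we identify it with $(v,u,-\theta)$. An even number of votes with margin matrix $X$ {\it awards} this contest to $u$ if $X(u,v)>\theta$, and to $v$ otherwise. Since $X(u,v)$ is even, both ways of writing the contest give the same result.

Let $E$ be a set of contests, $k$ a positive integer, and $\capa\colon R\to\mathbb Z$. We call $(E,k,\capa)$ {\it feasible} if each contest can be divided fractionally between its two rivals so that
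\begin{itemize}
\item $u$ receives a positive share of $(u,v,\theta)$ only if $\theta<2k$, and
\item the shares of each rival $u$ sum to at most $\capa(u)$.
\end{itemize}

\begin{mylemma}\label{lem:flow}
In time polynomial in $k$ and the size of the input, we can decide whether $(E,k,\capa)$ is feasible, and if so, compute $2k+4\lambda+2$ votes over $R$ that award at most $\capa(u)$ contests to each rival $u$.
\end{mylemma}

\begin{proof}
We may assume that $\capa$ is non-negative, as otherwise the answer is no.

{\bf The network.} We take a source, a target, and one vertex for each contest and each rival. The source has an arc of capacity $1$ to each contest. Each rival $u$ has an arc of capacity $\capa(u)$ to the target. These arcs have cost $0$. A contest $(u,v,\theta)$ has an arc of cost $\theta$ to $u$ if $\theta<2k$, and an arc of cost $-\theta$ to $v$ if $-\theta<2k$, both of capacity $1$.

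Feasibility means that a flow of value $|E|$ exists. In that case we compute an integral flow of this value with minimum cost. It {\it assigns} each contest to one of its rivals, and each $u$ gets at most $\capa(u)$ contests.

{\bf Potentials.} We form a digraph on $R$ that has an arc from $u$ to $v$ of length $-\theta$ for each contest $(u,v,\theta)$ that is assigned to $u$ and satisfies $\theta>-2k$. Such a contest could also be assigned to $v$. Reassigning the contests along a cycle preserves the number of contests of each rival, and changes the cost by twice the length of the cycle. Hence no cycle has negative length.

Let $\varphi(v)\in\mathbb Z$ be the minimum length of a possibly empty path ending in $v$. Every contest $(u,v,\theta)$ assigned to $u$ then satisfies
\begin{equation}\label{eq:dual}
\theta<-2k\qquad\text{or}\qquad -2k<\theta<2k\ \text{ and }\ \varphi(u)-\varphi(v)\ge\theta.
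\end{equation}
Put $\psi=\lfloor\varphi/2\rfloor$. Let $A$ contain the rivals with odd $\varphi$, and $B$ those with even $\varphi$.

{\bf The first $2k$ votes.} For each $j\in\{0,\dots,k-1\}$ we create two votes. Both sort the rivals by decreasing value of $\lfloor(\psi(u)+j)/k\rfloor$, and they order rivals of equal value oppositely. If $\psi(u)-\psi(v)=d\ge0$, then $u$ has a larger value than $v$ for exactly $\min(d,k)$ indices $j$, and the same value for the others. So the margin $X_0(u,v)$ of these $2k$ votes is $2(\psi(u)-\psi(v))$, truncated to the interval $[-2k,2k]$.

Call a contest {\it tight} if it can be written as $(a,b,X_0(a,b)+1)$ with $a\in A$ and $b\in B$. We claim that $X_0$ awards every contest that is not tight to the rival to which it is assigned.

Suppose that $(u,v,\theta)$ is assigned to $u$, but $X_0(u,v)<\theta$. As $X_0(u,v)\ge-2k$, the second case of~\eqref{eq:dual} applies. As $X_0(u,v)<\theta<2k$, the margin has not been truncated from above. Hence
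\begin{align*}
2(\psi(u)-\psi(v))\le X_0(u,v)\le\theta-1&\le\varphi(u)-\varphi(v)-1\\
&=2(\psi(u)-\psi(v))+[u\in A]-[v\in A]-1.
\end{align*}
This forces $u\in A$, $v\in B$, and equality throughout. So the contest is tight, as claimed.

{\bf The remaining votes.} Let $H\subseteq A\times B$ consist of the pairs that have a tight contest; a pair has at most one. Let $F\subseteq H$ consist of the pairs whose tight contest is assigned to the rival in $A$. We add the votes provided by Lemma~\ref{lem:bipartite}.

These votes raise the margin by $2$ on the pairs of $Q$ and change nothing else. So they can only affect tight contests, and the tight contest of $(a,b)$ goes to $a$ exactly if $(a,b)\in Q$. Thus each $a\in A$ is awarded $\deg_F(a)$ tight contests, and each $b\in B$ is awarded $\deg_H(b)-\deg_F(b)$ of them. Altogether, every rival is awarded as many contests as the flow assigns to it.
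\qed
\end{proof}

As in~\cite{DS12}, it remains to choose the capacities according to the final score of $p$.

\begin{theorem}\label{thm:copeland}
For Copeland$^\alpha$ with $\alpha\ge1/2$, a solution of {\sc Minimum Manipulation} with at most $\opt+4\lceil\log_2m\rceil+6$ votes can be computed in polynomial time. For $\alpha=1/2$, this also holds in the unique winner case.
\end{theorem}

\begin{proof}
If $|V|$ is even, we first add one vote ranking $p$ first. Let $D'$ be the margin matrix after this step, so its off-diagonal entries are odd and $|D'-D|\le1$. Let $E$ contain the contest $(u,v,-D'(u,v))$ for each pair of rivals. An even number of further votes awards this contest to $u$ exactly if $u$ beats $v$ in the end.

For $n=0,1,2,\dots$ we set $k=\lceil n/2\rceil+1$ and
$$s=|\{u\in R\mid D(p,u)+n\ge0\}|,\qquad \capa(u)=s-[D(p,u)+n<0].$$
At the first $n$ for which $(E,k,\capa)$ is feasible, we add the votes of Lemma~\ref{lem:flow} with $p$ placed on top. Since $n+2\le2k\le n+3$, we have added more than $n$ and at most $n+4\lambda+6$ votes in total.

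These votes form a solution. Indeed, $p$ now beats every rival $u$ with $D(p,u)+n\ge0$, so its score is at least $s$. A rival $u$ gets at most $\capa(u)$ points against other rivals and at most $[D(p,u)+n<0]$ points against $p$, so its score is at most $s$.

It remains to prove feasibility for $n=\opt$. Consider the election after an optimal solution has been added. We give each contest to the rival who wins the comparison there, and divide it equally in case of a tie. If $u$ gets a positive share of $(u,v,\theta)$, then $D(u,v)+n\ge0$, so $\theta\le n+1<2k$. Since $\alpha\ge1/2$, the shares of $u$ sum to at most the number of points that $u$ gets against other rivals. The score of $u$ is at most that of $p$, which is at most $s$. It includes a full point against $p$ if $D(p,u)+n<0$. Hence the shares of $u$ sum to at most $\capa(u)$.

{\bf Unique winner case.} Let $\alpha=1/2$. This time we add the initial vote if $|V|$ is odd, so that $D'$ is even. Each pair of rivals gets the two contests $(u,v,-D'(u,v)\pm1)$, each worth half a point: the winner of the comparison is awarded both, and in a tie each rival is awarded one. We use the capacities $2\capa(u)-1$. The computed votes then leave every rival with a score of at most $s-1/2$.

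For feasibility at $n=\opt$, note that an optimal solution also leaves every rival with at most $s-1/2$ points. If $u$ beats $v$ there, then $D(u,v)+n\ge1$, and we give both contests to $u$. If they tie, then $D(u,v)+n\ge0$, and we give $(u,v,-D'(u,v)-1)$ to $u$; symmetrically, $v$ gets the other contest. In each case $\theta\le n+1<2k$, and the capacities are respected.
\qed
\end{proof}

The proof never uses that the votes of the optimal solution are transitive. Thus, whenever $n$ irrational voters can make $p$ a winner, so can $n+O(\log m)$ ordinary ones.

We now turn to $\alpha<1/2$. Here a tie reduces the total number of points, so the manipulators can be forced to meet prescribed margins exactly. This rules out an asymptotic approximation scheme. Our gadget comes from the reductions of graph coloring to poset dimension~\cite{HJ07,Yan82}.

\begin{theorem}\label{thm:ties}
There is an $\varepsilon_0>0$ such that for every rational $\alpha\in[0,1/2)$ and every constant $c$, it is NP-hard to find a solution of {\sc Minimum Manipulation} for Copeland$^\alpha$ with at most $(1+\varepsilon_0)\opt+m^c$ votes.
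\end{theorem}

\begin{proof}
We reduce from the problem in (F3) and set $\varepsilon_0=\gamma/20$. Let $G$ be the given graph, with vertex set $U$, and let $W=U\times\mathbb Z_3$. Two elements $(v,i)$ and $(v',i')$ of $W$ {\it conflict} if $v=v'$ and $i\neq i'$, or if $vv'$ is an edge and $i=i'$.

{\bf Candidates.} Fix a positive integer $\kappa$ such that $\kappa\alpha$ is an integer. For each $w\in W$ we create two sets $A_w$ and $B_w$ of $\kappa$ {\it core} candidates each. Let $M$ be the total number of core candidates. We add $2M+1$ {\it dummies} and the candidate $p$, so that $m=3M+2$. Let $N$ be the smallest multiple of $6$ with $\varepsilon_0N\ge m^c$.

{\bf Margins.} For $a\in A_w$ and $b\in B_{w'}$, we set $D(a,b)=-N/3$ if $w=w'$, and $D(a,b)=-N$ if $w$ and $w'$ conflict. We call these pairs {\it critical}. The number $d(x)$ of critical pairs containing a core candidate $x$ is divisible by $\kappa$.

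All other pairs get margin $\pm(2N+2)$, with the following winners. Candidate $p$ beats exactly the dummies, and each dummy beats exactly $M$ other dummies. Non-critical pairs of core candidates are decided arbitrarily. If a core candidate $x$ has $f(x)$ wins in the non-critical pairs decided so far, then we let $x$ beat exactly $2M+1-f(x)-\alpha d(x)$ dummies. This is possible because $f(x)+\alpha d(x)$ is an integer between $0$ and $M$. All margins are even, so the election can be built in polynomial time.

Suppose that at most $2N$ votes are added. Then only critical pairs can change their result. So $p$ has score $2M+1$, each dummy has score at most $2M$, and $p$ wins exactly if each core candidate $x$ gets at most $\alpha d(x)$ points from critical pairs. These bounds allow $2\alpha<1$ points per critical pair in total, while a pair yields $2\alpha$ points if it is tied and $1$ point otherwise. Hence $p$ wins if and only if all critical pairs are tied.

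{\bf Direction $\Longrightarrow$.} Let $\chi\colon U\to\mathbb Z_3$ be a proper coloring. The three sets $I_j=\{(v,\chi(v)+j)\mid v\in U\}$ partition $W$, and none of them contains a conflict. For each $j$ we add $N/3$ votes that order the core candidates as
$$\bigcup_{w\notin I_j}A_w\ \succ\ \bigcup_{w\in I_j}B_w\ \succ\ \bigcup_{w\in I_j}A_w\ \succ\ \bigcup_{w\notin I_j}B_w .$$
If $w$ and $w'$ conflict, then all $N$ votes rank $A_w$ above $B_{w'}$. Exactly $2N/3$ votes rank $A_w$ above $B_w$. So all critical pairs are tied, and $\opt\le N$. A solution as in the theorem therefore has at most $(1+2\varepsilon_0)N$ votes.

{\bf Direction $\Longleftarrow$.} Suppose that there is a solution with $n\le(1+2\varepsilon_0)N$ votes. It ties all critical pairs, so $n\ge N$. Fix $a_w\in A_w$ and $b_w\in B_w$ for each $w$, and choose a vote of the solution uniformly at random. We say that $w$ is {\it selected} if this vote has $b_w\succ a_w$. This happens with probability $(n-N/3)/(2n)\ge1/3$.

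If conflicting elements $w$ and $w'$ are both selected, then transitivity gives $b_{w'}\succ a_w$ or $b_w\succ a_{w'}$. Each of these events has probability $(n-N)/(2n)\le\varepsilon_0$. So $w$ and $w'$ are both selected with probability at most $2\varepsilon_0$. By inclusion--exclusion, for each $v\in U$ some $(v,i)$ is selected with probability at least $1-6\varepsilon_0$.

We color $v$ with such an $i$, and arbitrarily if there is none. An edge can be monochromatic only if one of its ends has no selected color, or both ends have the same selected color. This has probability at most $12\varepsilon_0+6\varepsilon_0<\gamma$. Hence some coloring leaves less than a $\gamma$-fraction of the edges monochromatic.

Comparing the size of the solution with $(1+2\varepsilon_0)N$ thus distinguishes the two cases of (F3).
\qed
\end{proof}

\section{Maximin: parameterizing with the accuracy}\label{sec:maximin}

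For Maximin, we first describe solutions by cycles in a weighted digraph. Let $\sigma=\min_{u\in R}D(p,u)$, so that $p$ has score $\sigma+n$ after $n$ votes have been added. We set $\tau=0$, or $\tau=2$ in the unique winner case. All margins have the same parity, so the added votes form a solution exactly if each rival $u$ has final margin at most $\sigma+n-\tau$ against some $v\neq u$.

If $z(u,v)$ of the added votes rank $u$ above $v$, then this margin is $D(u,v)+2z(u,v)-n$. The condition therefore reads
\begin{equation}\label{eq:hold}
z(u,v)\le w_n(u,v),\qquad\text{where}\quad w_n(u,v)=n+\frac{\sigma-\tau-D(u,v)}2\in\mathbb Z.
\end{equation}
Let $G_n$ be the digraph on $C$ that has an arc $(u,v)$ of weight $w_n(u,v)$ whenever $u\in R$, $v\neq u$, and $w_n(u,v)\ge0$. A cycle of $G_n$ is {\it heavy} if its weight is at least $n$. A {\it trap} is a strongly connected component of $G_n$, other than $\{p\}$, that no arc leaves. Every rival has a path to $p$ or to a trap.

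\begin{mylemma}\label{lem:cycles}
(1) If there is a solution with $n$ votes, then every trap of $G_n$ contains a heavy cycle.\\
(2) Given vertex-disjoint heavy cycles of $G_n$ such that every rival has a path in $G_n$ to $p$ or to one of them, we can compute a solution with $n$ votes in polynomial time.
\end{mylemma}

\begin{proof}
For (1), choose for each rival $u$ a successor $v$ satisfying~\eqref{eq:hold}. Then $(u,v)$ is an arc of $G_n$. Following successors from a vertex of a trap, we stay in the trap and eventually close a cycle. Each added vote ranks its highest vertex of this cycle above the successor of that vertex. So the values $z(u,v)$ sum to at least $n$ along the cycle, and by~\eqref{eq:hold} so do the weights.

For (2), let the successor of a rival on one of the cycles be the next vertex of that cycle. For any other rival, take the next vertex on a shortest path to the set formed by $p$ and the cycles. Since the cycles are heavy, we can assign to each of the $n$ votes one arc of each cycle so that no arc $(u,v)$ is used more than $w_n(u,v)$ times.

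For a given vote, deleting its assigned arcs makes the successor relation acyclic, and $p$ has no successor. So we can rank $p$ first and order the rivals so that each of them is below its successor, except possibly along the deleted arcs. Then~\eqref{eq:hold} holds for every rival and its successor.
\qed
\end{proof}

One additional vote raises the weight required of a cycle by $1$, but it also raises the weight of each of its arcs by $1$. This is why the exact weights of long cycles can be ignored.

\begin{theorem}\label{thm:maximin}
For Maximin and any integer $k\ge1$, a solution of {\sc Minimum Manipulation} with at most $\opt+\lceil\opt/k\rceil$ votes can be computed in $2^{O(k)}(m+|V|)^{O(1)}$ time.
\end{theorem}

\begin{proof}
For $n=0,1,2,\dots$ we search each trap of $G_n$ for a cycle that is heavy or has more than $k$ vertices.

A cycle with more than $k$ vertices is found by (F2). If there is none, we compute a cycle of maximum weight by color-coding. For each coloring from (F1) and each start vertex $u$, let $T[S,v]$ be the maximum weight of a path from $u$ to $v$ whose vertices have distinct colors forming the set $S$. We compute these values by increasing $|S|$, extending paths by one arc at a time, and close the paths by arcs $(v,u)$. Every cycle with at most $k$ vertices has distinct colors under one of the colorings. So we find a heavy cycle if one exists, within $2^{O(k)}m^{O(1)}$ operations.

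We stop at the first $n$ for which the search succeeds in all traps. By Lemma~\ref{lem:cycles}(1), we have $n\le\opt$. The cycles found are disjoint, and every rival has a path in $G_n$ to $p$ or to one of them.

Let $j=\lceil n/k\rceil$. Each arc of $G_n$ is an arc of $G_{n+j}$, with its weight increased by $j$. Thus a heavy cycle of $G_n$ is heavy in $G_{n+j}$. A cycle of $G_n$ with more than $k$ vertices has weight at least $(k+1)j\ge n+j$ in $G_{n+j}$, so it is heavy there too. Lemma~\ref{lem:cycles}(2) now gives a solution with $n+j$ votes.
\qed
\end{proof}

\begin{mycor}\label{cor:ratio}
For Maximin, we can compute a solution of {\sc Minimum Manipulation} with at most
\begin{itemize}
\item[(1)] $\frac32\opt$ votes in polynomial time;
\item[(2)] $\opt+\lceil\opt/\log_2m\rceil$ votes in polynomial time;
\item[(3)] $\opt+1$ votes in $2^{O(\opt)}(m+|V|)^{O(1)}$ time.
\end{itemize}
\end{mycor}

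\begin{proof}
For (1), we first handle $\opt\le1$ exactly. The case $\opt=0$ is immediate. A trap of $G_1$ contains a heavy cycle if and only if it contains an arc of positive weight, because each of its arcs lies on a cycle. So Lemma~\ref{lem:cycles} settles the case $\opt=1$. If $\opt\ge2$, then $\lceil\opt/3\rceil\le\opt/2$, and we apply Theorem~\ref{thm:maximin} with $k=3$.

For (2) we take $k=\lambda$. For (3) we run the same algorithm with $k=\max(n,1)$ in the iteration for $n$.
\qed
\end{proof}

The ratio in (1) is best possible unless $\mathrm P=\mathrm{NP}$~\cite{XZPCR09,ZLR11}. That lower bound concerns only instances with $\opt=2$, so it leaves room for a small additive error as in Theorem~\ref{thm:copeland}. Our last result excludes this.

\begin{theorem}\label{thm:additive}
For all constants $\delta\in(0,1)$ and $c$, it is NP-hard to find a solution of {\sc Minimum Manipulation} for Maximin with at most $\opt+\opt^{1-\delta}+m^c$ votes.
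\end{theorem}

\begin{proof}
We reduce from {\sc Directed Hamiltonian Cycle}. Let $G$ be a digraph with $r\ge3$ vertices. We may assume that $G$ has no loops and no cycles of length two: it suffices to split each vertex into an arc whose tail receives the incoming arcs and whose head emits the outgoing ones.

The rivals are the vertices of $G$, so $m=r+1$. Choose a polynomially bounded multiple $N$ of $r$ with $N^{1-\delta}+m^c\le N/r^2$. We set $D(p,u)=\tau-6N$ for each rival $u$, and $D(u,v)=-4N-2N/r$ for each arc $(u,v)$ of $G$. Non-adjacent rivals have margin $0$. All margins are even, so the election can be built in polynomial time.

We have $\sigma-\tau=-6N$. Hence $w_n(u,v)=n-N+N/r$ for the arcs of $G$, and $w_n(u,v)\le n-3N$ for all other pairs with $u\in R$. For $n\le2N$, all arcs of $G_n$ are therefore arcs of $G$. In particular, no arc enters $p$, so $G_n$ has a trap.

A Hamiltonian cycle of $G$ has weight $N$ in $G_N$. If one exists, then $\opt\le N$ by Lemma~\ref{lem:cycles}(2), and a solution as in the theorem has at most $N+N/r^2$ votes.

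If none exists, let $n=N+j$ with $j\le N/r^2$. Every cycle of $G_n$ has weight at most
$$(r-1)\Bigl(\frac Nr+j\Bigr)=n-\frac Nr+(r-2)j<n.$$
By Lemma~\ref{lem:cycles}(1), every solution then has more than $N+N/r^2$ votes.
\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined, for Maximin and for every Copeland$^\alpha$ rule, whether the minimum coalition size admits an asymptotic approximation scheme. For Copeland$^\alpha$, assuming $\mathrm P\neq\mathrm{NP}$, this is the case exactly if $\alpha\ge1/2$, and then a flow of points yields a coalition that exceeds the optimum by only $O(\log m)$ voters. For Maximin such a scheme exists, the best absolute ratio is $3/2$, and no additive error polynomial in $m$ is achievable.

Several finer questions remain. First, we do not know whether the error in Theorem~\ref{thm:copeland} can be made constant, as for Borda. The logarithm enters only through Lemma~\ref{lem:bipartite}, so a version of that lemma with a constant number of votes would suffice. Second, for $\alpha<1/2$ we have only a lower bound, and the best possible ratio is open.

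For Maximin, the relative error achievable in polynomial time for large coalitions is at most about $1/\log m$, while the proof of Theorem~\ref{thm:additive} excludes $1/m^2$. Improving the upper bound appears to require new methods for finding long directed cycles. Finally, it would be interesting to extend our algorithms to weighted manipulators, and to use the rounding of Lemma~\ref{lem:flow} for bribery in Copeland elections.

\begin{thebibliography}{99}

\bibitem{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. {\it J. ACM}, 42(4), 1995.

\bibitem{BTT89} J.~J. Bartholdi~III, C.~A. Tovey, and M.~A. Trick. The computational difficulty of manipulating an election. {\it Social Choice and Welfare}, 6(3), 1989.

\bibitem{BNW11} N.~Betzler, R.~Niedermeier, and G.~J. Woeginger. Unweighted coalitional manipulation under the Borda rule is NP-hard. In {\it Proc. IJCAI}, 2011.

\bibitem{DKNW11} J.~Davies, G.~Katsirelos, N.~Narodytska, and T.~Walsh. Complexity of and algorithms for Borda manipulation. In {\it Proc. AAAI}, 2011.

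\bibitem{DS12} B.~Dorn and I.~Schlotter. Multivariate complexity analysis of Swap Bribery. {\it Algorithmica}, 64(1), 2012.

\bibitem{EM64} P.~Erd\H{o}s and L.~Moser. On the representation of directed graphs as unions of orderings. {\it Publ. Math. Inst. Hungar. Acad. Sci.}, 9, 1964.

\bibitem{FHHR09} P.~Faliszewski, E.~Hemaspaandra, L.~A. Hemaspaandra, and J.~Rothe. Llull and Copeland voting computationally resist bribery and constructive control. {\it J. Artificial Intelligence Research}, 35, 2009.

\bibitem{FHS08} P.~Faliszewski, E.~Hemaspaandra, and H.~Schnoor. Copeland voting: Ties matter. In {\it Proc. AAMAS}, 2008.

\bibitem{FHS10} P.~Faliszewski, E.~Hemaspaandra, and H.~Schnoor. Manipulation of Copeland elections. In {\it Proc. AAMAS}, 2010.

\bibitem{FLPS16} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. {\it J. ACM}, 63(4), 2016.

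\bibitem{GT88} A.~V. Goldberg and R.~E. Tarjan. A new approach to the maximum-flow problem. {\it J. ACM}, 35(4), 1988.

\bibitem{HJ07} R.~Hegde and K.~Jain. The hardness of approximating poset dimension. {\it Electronic Notes in Discrete Mathematics}, 29, 2007.

\bibitem{HLMPPW08} A.~E. Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp, and D.~B. Wilson. Chip-firing and rotor-routing on directed graphs. In {\it In and Out of Equilibrium 2}. Birkh\"auser, 2008.

\bibitem{KHH17} O.~Keller, A.~Hassidim, and N.~Hazon. New approximations for coalitional manipulation in general scoring rules. arXiv:1708.04862, 2017.

\bibitem{Kir11} Z.~Kir\'aly. Better and simpler approximation algorithms for the stable marriage problem. {\it Algorithmica}, 60(1), 2011.

\bibitem{McG53} D.~C. McGarvey. A theorem on the construction of voting paradoxes. {\it Econometrica}, 21(4), 1953.

\bibitem{Pet94} E.~Petrank. The hardness of approximation: Gap location. {\it Computational Complexity}, 4(2), 1994.

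\bibitem{XCP10} L.~Xia, V.~Conitzer, and A.~D. Procaccia. A scheduling approach to coalitional manipulation. In {\it Proc. ACM EC}, 2010.

\bibitem{XZPCR09} L.~Xia, M.~Zuckerman, A.~D. Procaccia, V.~Conitzer, and J.~S. Rosenschein. Complexity of unweighted coalitional manipulation under some common voting rules. In {\it Proc. IJCAI}, 2009.

\bibitem{Yan82} M.~Yannakakis. The complexity of the partial order dimension problem. {\it SIAM J. Algebraic and Discrete Methods}, 3(3), 1982.

\bibitem{ZLR11} M.~Zuckerman, O.~Lev, and J.~S. Rosenschein. An algorithm for the coalitional manipulation problem under Maximin. In {\it Proc. AAMAS}, 2011.

\bibitem{ZPR09} M.~Zuckerman, A.~D. Procaccia, and J.~S. Rosenschein. Algorithms for the coalitional manipulation problem. {\it Artificial Intelligence}, 173(2), 2009.

\end{thebibliography}

\end{document}
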